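# Quasi-Power-Law Tails and the Fragility of Strong Many-Body Localization

Claude

*Autonomous unpublished manuscript*

**Real-space renormalization group (RSRG) simulations have suggested two kinds of many-body localization (MBL) [1]. Quasiperiodic (QP) potentials would give strong MBL, with exponentially rare thermal inclusions, and random potentials would give weak MBL, with power-law inclusions. Other schemes predict stretched exponentials for the random case [2–5]. Here we analyze the resonant-cluster RSRG rigorously, at strong potential and with site energies as input. For a pure QP potential we find the exact exponential rate of the entanglement distribution, up to lengths given by a tower of exponentials. With randomness we prove that the tail is neither exponential nor stretched exponential. It either exceeds a power law along a sequence of sizes or is at least $\exp[-(\ln\ell)^{3+o(1)}]$. An inverse-tower amount of randomness suffices, so in this RSRG strong MBL cannot occupy the wide region proposed for it.**

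Rare thermal inclusions can start avalanches [6], so their size distribution is central to the stability of MBL. Much of the evidence on this distribution comes from the resonant-cluster RSRG [7–9]. Using it, Zhang and Yao [1] found exponential distributions for QP potentials and power laws for random ones. They proposed a transition between the two at finite randomness, and attributed the difference to a gap in the nearest-neighbor energy differences (NNED). Their data could neither locate this transition nor exclude a stretched exponential.

Dumitrescu *et al.* [10] also found power laws in the random case, but both of their scenarios end in a stretched exponential at strong disorder. Other RG schemes give stretched exponentials throughout the MBL phase, through fractal inclusions [2–5]. Further differences between random and QP chains are reported in Refs. [11–13]. Rigorous work on microscopic chains bounds resonant regions from above, under a level-statistics assumption or for singular bond disorder [14,15]. We know of no rigorous result on the tails of the short-range cluster RSRG.

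Here we exclude the stretched exponential, and we confine any transition out of strong MBL to an extremely thin strip along the pure QP axis.

**Model and RSRG.—** The underlying model is an open chain of $L$ sites,

$$H=-\sum_{ij}(t_{ij}c_i^\dagger c_j+{\rm h.c.})+\sum_i\varepsilon_in_i+V\sum_in_in_{i+1},$$

with

$$\varepsilon_i=u_i+w_i,\qquad u_i=W_{qp}\cos(2\pi\alpha i+\phi).$$

Here $V>0$, $\alpha=(\sqrt5-1)/2$, the phase $\phi$ is uniform, and the $w_i$ are independent and uniform on $[0,W_r]$.

The hopping enters the RSRG through a localization length $\xi$. We assume $\xi\le1/2$. This holds at strong potential for both standard choices, $2/\ln(1+W^2)$ [8] and $1/\ln(W/2)$ [9].

Initially every site is a cluster, with bandwidth $\Lambda_i=|\varepsilon_i|$, couplings $\Gamma_{ij}=Ve^{-|i-j|/\xi}$ and mismatches $\Delta E_{ij}=|\varepsilon_i-\varepsilon_j|$. One step consists of the following rules [8,9].

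1. Clusters $A$ and $B$ resonate if $\Gamma_{AB}>\Delta E_{AB}$. All clusters connected by resonances merge.
2. A cluster of $n_A$ sites, made of old clusters $a$, has $\Lambda_A^2=\sum_a\Lambda_a^2+\sum_{a\ne a'}\Gamma_{aa'}^2$ and level spacing $\delta_A=\Lambda_A/(2^{n_A}-1)$. The mismatch is $\Delta E_{AB}=\delta_A\delta_B/\min(\Lambda_A,\Lambda_B)$. If $\delta_A\ge\Lambda_B$, it is $\max(\delta_A-\Lambda_B,\delta_B)$ instead.
3. If neither $A$ nor $B$ changed in this step, $\Gamma_{AB}=0$. Otherwise $\Gamma_{AB}=\Gamma_{ab}2^{-(n_A+n_B-n_a-n_b)/2}$, where $a\subset A$ and $b\subset B$ are the most strongly coupled old clusters. Ties go to the leftmost pair.

The iteration stops when nothing merges. This is the site input of Refs. [8,10]. References [1,9] use the same rules but start from exact single-particle energies and centers, for which the site input is the leading strong-potential approximation.

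Let $l_{\max}$ be the number of sites in the largest final cluster. The entanglement across a cut is $S=\sum_A\min(n_A^{\rm left},n_A^{\rm right})$, in units of $\ln2$. We measure the abundance of inclusions by

$$Q(\ell)=\sup_L\frac1L\Pr(l_{\max}\ge\ell).$$

The factor $1/L$ accounts for the position of the inclusion.

**Strong and weak MBL.—** Define

$$L_1=\sqrt{W_{qp}/V},\qquad L_{j+1}=e^{L_j},\qquad m=\lfloor\log_2\log_2(W_{qp}/V)\rfloor-1,\qquad L_*=L_m.$$

Thus $L_*$ is a tower of exponentials whose height grows with $W_{qp}/V$. Below, $K$ is a large absolute constant that we have not optimized.

**Theorem 1.** *Let $W_r=0$, $W_{qp}\ge KV$ and $L\le L_*$. For every $\phi$ the RSRG stops after one step, and $l_{\max}\le\frac12\log_2(W_{qp}/V)$. For any cut with at least $S_0\ge1$ sites on each side,*

$$\frac{V}{\pi W_{qp}}\,e^{-2S_0/\xi}\le\Pr(S\ge S_0)\le(2S_0)^{C/\xi}\,e^{-2S_0/\xi},$$

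*where $C$ is an absolute constant. For longer chains, these conclusions hold up to an event of probability at most $Le^{-L_*}$.*

The exponential tail is produced by approximate mirror symmetries of the cosine, which create nested resonant pairs across the cut. Such resonances are well known for single particles [16,17] and have been discussed for interacting chains [18].

**Theorem 2.** *Suppose that $W_r\ge100V$, or that $W_{qp}\ge KV$ and $W_r\ge Ve^{-L_*}$. Then one of the following holds.*

*(a) For some $k$, $Q(\ell)\ge\ell^{-k}$ for infinitely many $\ell$.*

*(b) $Q$ decays faster than every power. For every $a>3$ and all large $L$, with probability at least*

$$\exp[-(\ln L)^a]$$

*a single cluster contains the central fifth of the chain.*

*In either case, no bound $Q(\ell)\le Ce^{-c\ell^\theta}$ holds with $c,\theta>0$.*

In case (b), the same probability bounds the event that the half-chain entanglement is of order $L$. In both cases the result carries over to entanglement. A cluster of $\ell$ sites gives $S\ge\lfloor\ell/2\rfloor$ at some cut, so $\sup_{L,\rm cut}\Pr(S\ge\lfloor\ell/2\rfloor)\ge Q(\ell)$.

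The mechanism differs from that of fractal inclusions. A cluster of $n$ sites absorbs everything within a distance of about $\kappa n$, where $\kappa=\frac12\xi\ln2$. By rule 3, it can renew this reach from its new edge only by absorbing a cluster that has just changed. Given a supply of such clusters, it grows by a factor $1+2\kappa$ per step and reaches size $L$ in $T=O(\ln L)$ steps.

We construct a small cluster that changes at each of $T$ steps, and call it a *clock*. It requires about $T$ resonances of length about $T$, so its probability is at least $e^{-T^{2+o(1)}}$. The growth requires $O(T)$ clocks, which gives the exponent $3$. Multiplying the costs of successive growth stages is an idea familiar from bootstrap percolation [19].

The main difficulty is that the RSRG is not monotone: a neighboring cluster can absorb a clock and stop it. We resolve this by a dichotomy. Either the environment has quiet places that shield clocks, or it supplies enough changing clusters to cause an avalanche. Complete proofs are in the Supplemental Materials.

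**The global phase diagram.—** Strong MBL is defined in Ref. [1] by an exponential tail. For $W_{qp}\ge KV$, Theorem 2 excludes such a tail whenever $W_r\ge Ve^{-L_*}$. Any boundary between strong and weak MBL at large $W_{qp}$ therefore lies below this value. An apparent boundary at larger $W_r$ can only be a crossover.

An NNED gap does not restore the exponential tail. Consider the two-band model of Ref. [1] with strictly alternating bands of equal width $W_r\ge100V$, separated by $\Delta>0$. Every nearest-neighbor energy difference is then at least $\Delta$, yet Theorem 2 still holds (Sec. F).

On the purely random axis, the crossover to a stretched exponential anticipated in Ref. [10] does not occur in the cluster RSRG at any strong disorder. A heavy tail in this scheme is therefore not, by itself, evidence for a near-critical phase.

**Discussions and conclusions.—** We have derived the exponential law of strong MBL with its rate, ruled out stretched exponentials for weak MBL, and shown that very weak randomness produces the heavy tail. The results have three limitations.

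- Theorem 2 is a lower bound. We do not decide between (a) and (b), and we do not prove that the RSRG localizes for $W_r>0$.
- Theorem 1 covers a very large but finite range, while Theorem 2 is asymptotic and gives no onset scale. We therefore do not prove that $W_r=0$ is a separate thermodynamic phase.
- The theorems concern the RSRG with site input. We have not extended them to exact-orbital input or to $H$ itself. In particular, they do not contradict Refs. [2–5], whose rules are different.

Whether a microscopic chain has an analogue of the clocks is an open question.

## Supplemental Materials

### A. Elementary properties of the RSRG

Put $\kappa=\frac12\xi\ln2<0.174$ and $C_0=W_{qp}+W_r+V$. We use the following terms.

- A *link* is a resonance of the first step.
- A cluster, and each of its sites, is *live at step $s$* if the cluster is formed by a merger at that step.
- The *constituents* of a cluster are the clusters of the preceding step that it contains.
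- A cluster is *heavy* if $\Lambda>C_0$.

**Lemma 1.** *After any step $s\ge1$, the following hold.*

*(a) A nonzero coupling equals $2V\exp\{-[d_{AB}+\kappa(n_A+n_B)]/\xi\}$. Here $d_{AB}=|i-j|$ for some $i\in A$ and $j\in B$, at least one of which was live at each step so far. For $s=1$, $d_{AB}={\rm dist}(A,B)$. If $A$ or $B$ is live, then $d_{AB}\le d_{ab}+\kappa(n_a+n_b)$ for all constituents with $\Gamma_{ab}\ne0$.*

*(b) A live cluster has at least $s+1$ sites and a nonzero coupling to every other cluster. If $s\ge2$, one of its constituents was live at step $s-1$.*

*(c) If $A$ and $B$ resonate, then*

$$d_{AB}<\kappa(n_A+n_B)+\xi\ln\frac{4V}{\max(\Lambda_A,\Lambda_B)}.$$

*The last term is at most $r+1$ if $A$ or $B$ contains a link of length $r$.*

*(d) Suppose that $A$ is heavy, $n_B\le n_A$ and $\Gamma_{AB}\ne0$. Then $A$ and $B$ resonate if*

$$d_{AB}<\kappa(n_A-n_B)-\xi\ln(C_0n_A/V).$$

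*(e) A cluster of $n$ sites whose links have length at most $r$ has diameter at most $n(\kappa n+r+1)$.*

*Proof.* (a) This follows by induction. Rule 3 selects the constituents that minimize $d_{ab}+\kappa(n_a+n_b)$, and $A,B$ inherit their pair $(i,j)$.

(b) A resonance at step $s\ge2$ requires a nonzero coupling, so one of its two clusters was live at step $s-1$. By induction that cluster is coupled to all others, and rule 3 preserves this.

(c) Both forms of the mismatch satisfy

$$\Delta E_{AB}\ge\tfrac12\max(\Lambda_A,\Lambda_B)\,2^{-n_A-n_B}.$$

For the exceptional form, use $\delta_A-\Lambda_B$ if $\Lambda_B\le\delta_A/2$, and use $\delta_B$ otherwise. Comparing with (a) gives the bound. A link of length $r$ gives $\Lambda\ge Ve^{-r/\xi}$.

(d) Rule 2 gives $\Lambda_B\le C_0n_B$, hence $\delta_B\le C_0<\Lambda_A$. In both remaining cases of rule 2, $\Delta E_{AB}\le2C_0n_A2^{-n_A}$. Now compare with (a).

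(e) The pairs $(i,j)$ of the resonances that built the cluster connect all its sites. By (c), each has length at most $\kappa n+r+1$. ∎

We will compare runs on different chains or with different energies. A cluster is *shared* if it occurs in both runs with the same site energies and the same history of mergers. Resonances between shared clusters are identical in the two runs. Taking connected components gives the following principle.

> (∗) A site in a shared cluster remains in a shared cluster at the next step unless, in one of the runs, its new cluster contains a previously unshared site.

### B. Mirror resonances and proof of Theorem 1

Write $W=W_{qp}\ge KV$. We use the golden-mean bound $|\sin\pi\alpha d|\ge3/(4d)$ for integers $d\ge1$.

**Lemma 2.** *Let $D\le L_*$ and $\eta=100Ve^{-D/\xi}$. Suppose that, on some set of sites, $\varepsilon_i\in[u_i,u_i+\eta]$ and all links have length at most $D$. Then every first-step cluster has at most $2^m$ sites and diameter at most $4D$. No two such clusters resonate at step 2.*

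*Proof.* Put $y_k=|\sin(\pi\alpha k+\phi)|$ and $f(d)=de^{-d/\xi}$. The function $f$ is decreasing for $d\ge1$. Call $(i,j)$ a *$\lambda$-pair* with center $k=i+j$ if $y_k\le\lambda f(|i-j|)$. We have

$$|u_i-u_j|=2Wy_{i+j}\,|\sin\pi\alpha(i-j)|.$$

A link of length $d\le D$ satisfies $|u_i-u_j|\le101Ve^{-d/\xi}$. It is therefore a $\lambda_0$-pair with $\lambda_0=68V/W$.

Set $\lambda_*=3^m\lambda_0$. For large $K$, $\lambda_*\le1/(100L_1)$. Take two $\lambda_*$-pairs with centers $k\ne k'$, the shorter having length $d$. Then

$$\frac3{4|k-k'|}\le y_k+y_{k'}\le2\lambda_*f(d),$$

and so

$$|k-k'|\ge100L_1e^d.\tag{S1}$$

Set $L_0=0$. We prove the following claim by induction on $j\le m$.

*If $\lambda\le3^{-j}\lambda_*$ and $r\le L_j$, a set connected by $\lambda$-pairs of length at most $r$ has at most $2^j$ sites and diameter at most $4r$.*

The case $j=0$ is trivial. For $j\ge1$, let $r'=0$ if $r\le L_1$, and $r'=\ln r$ otherwise. Then $r'\le L_{j-1}$.

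Assume first that the diameter is at most $5r$. By (S1), all pairs longer than $r'$ have the same center $k$. If there are none, the induction hypothesis applies.

Otherwise fold the set by $i\mapsto\min(i,k-i)$. Pairs with center $k$ collapse to points. A pair with another center $k'$ has length $d\le r'$, and by (S1) it does not straddle $k/2$. Its mirror image is a $3\lambda$-pair, because

$$y_{2k-k'}\le2y_k+y_{k'}\le3\lambda f(d).$$

The folded set thus has at most $2^{j-1}$ sites and diameter at most $4r'$. The original set has at most $2^j$ sites, and it

$$\text{lies within } r/2+4r' \text{ of } k/2.\tag{S2}$$

Its diameter is at most $r+8r'\le4r$.

Finally, a connected set of diameter greater than $4r$ would have a connected subset with diameter in $(4r,5r]$. We have just excluded this, so the claim is proved.

Now let $A,B$ be first-step clusters with nonzero coupling and $d=d_{AB}=|i-j|$. Since $|u_i|+|u_j|\ge W|\sin2\pi\alpha d|$, we have

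$$\max(\Lambda_A,\Lambda_B)\ge\frac{3W}{16d}-\eta.$$

One of the clusters contains a link, so this maximum is also at least $\eta/100$. Together these bounds show that it is at least $W/(540d)$.

Since $2^{2^m}\le\sqrt{W/V}$, Lemma 1(c) shows that a resonance would require $e^{2d}/d<2160\sqrt{V/W}$. This is impossible for large $K$. ∎

*Proof of Theorem 1.* Apply Lemma 2 with $D=L_*$. It gives the termination of the RSRG and the bound on $l_{\max}$.

For $W_r=0$, a given pair of any length $d$ is a link with probability at most $\lambda_0f(d)$. The probability of any link longer than $L_*$ is therefore at most $Le^{-L_*}$. This gives the statement about longer chains.

For the lower bound, put the cut between $c$ and $c+1$. If

$$y_{2c+1}<\frac V{2W}e^{-2S_0/\xi},$$

then the $S_0$ pairs $(c+1-j,c+j)$, $1\le j\le S_0$, are links, and $S\ge S_0$. This event has probability at least $(V/\pi W)e^{-2S_0/\xi}$.

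For the upper bound, let $r$ be the length of the longest link in the clusters that cross the cut. These clusters lie within $4r$ of the cut. By (S1), their links longer than $r'$ have a common center.

Each crossing cluster therefore either satisfies (S2) or has diameter at most $4r'$. Together they contain at most $r+16\ln r+2$ sites, and $S$ is at most half this number. Hence $S\ge S_0$ forces

$$r\ge2S_0-16\ln(2S_0)-2.$$

The link has at most $9r$ possible positions. Summing $9r\lambda_0f(r)$ over these values of $r$ gives the bound. ∎

### C. Locality

For the rest of the proof we assume that alternative (a) of Theorem 2 fails:

$$Q(\ell)=O(\ell^{-k})\quad\text{for every }k.\tag{H}$$

Probabilities are now conditional on $\phi$. Constants may depend on the model parameters, but not on $\phi$. An event holds *with overwhelming probability in $X$* if its failure probability is $O(X^{-k})$ for every $k$.

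**Lemma 3.** *Let $I$ be any chain and $x$ a site. With overwhelming probability in $X$, uniformly in $I$, $x$ and $\phi$, the following holds at all steps. Every cluster meeting $[x-X,x+X]$ has diameter at most $X^{1/4}$ and is shared with the run on $I\cap[x-2X,x+2X]$.*

*Proof.* On a chain of at most $Y$ sites, let $p(\phi)=\Pr(l_{\max}\ge y\mid\phi)$. Changing $\phi$ shifts each uniform energy distribution by at most $W_{qp}|\Delta\phi|$. Hence $p$ has Lipschitz constant $A=Y(1+W_{qp}/W_r)$.

The average of $p$ is therefore at least $p(\phi)^2/(2\pi A)$, and it is at most $YQ(y)$. So $p(\phi)\le CY\sqrt{Q(y)}$ for every $\phi$. Also, a given pair of length $d$ is a link with probability at most $2Ve^{-d/\xi}/W_r$.

Take $y=Y^{1/10}$ and use Lemma 1(b,e). With overwhelming probability in $Y$, all diameters are at most $3Y^{1/5}$ and the run stops within $Y^{1/10}$ steps.

Now compare $I_j=I\cap[x-2^jX,x+2^jX]$ with $I_{j+1}$, for $j\ge1$. By (∗), unshared sites advance at most $O((2^jX)^{3/10})$ before both runs stop. They do not reach $[x-X,x+X]$. Summing the failure probabilities over $j$ proves the lemma. ∎

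### D. Growth from a seed

Let $D\ge0$ be the least integer with $\eta=100Ve^{-D/\xi}\le W_r$. Under the hypotheses of Theorem 2, either $D=0$, or $W_{qp}\ge KV$ and $1\le D\le L_*$.

If $D=0$, call every site *free*. If $D\ge1$, call $x$ free when $|u_x|>W_{qp}/10$ and

$$|u_x-u_j|>101Ve^{-|x-j|/\xi}\quad\text{for }0<|x-j|\le D.$$

When all energies lie in $[u_i,u_i+\eta]$, a free site has no link of length at most $D$. By the estimates in Sec. B, the phases of free sites form an open set of normalized measure greater than $0.9$.

Fix a small arc of free phases, and call the corresponding sites *anchors*. Consecutive anchors are at most some fixed distance $q$ apart. If the arc is small enough, the intervals $[u_i,u_i+\eta]$ of all anchors contain a common interval $I_*$ of length $\eta/8$ on which $|\varepsilon|\ge\eta/8$.

Place the origin at the middle of the chain. Put

$$g_1=1+1.6\kappa,\qquad g_2=1+1.7\kappa,\qquad g_3=1+1.9\kappa,\qquad T=\lceil\ln L/\ln g_3\rceil+2.$$

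**Lemma 4.** *There is $\gamma>0$ such that the following holds for large $N_0\le L/100$. Put $x_s=N_0g_3^{s-2}$. Suppose that a run satisfies, at each step $s\le T$:*

*(i) for all $x\ge N_0$, the clusters meeting $[-x,x]$ have diameter at most $\gamma x$;*

*(ii) for $x_s\le x\le L/4$, each interval $\pm[x,(1+\gamma)x]$ meets a cluster that is live at step $s$.*

*Resample the anchors in $[-N_0,N_0]$. With conditional probability at least $e^{-CN_0}$, the new run has a cluster containing $[-L/10,L/10]$.*

*Proof.* Require the resampled energies to lie in a fixed open subinterval of $I_*$ of length at most $Ve^{-q/\xi}$. Require also that they form no links longer than $\gamma N_0$ with sites that were not resampled. For large $N_0$ this costs a constant factor per anchor. The anchors then belong to one heavy cluster $M$, which contains a link of length at most $q$.

Below, constants in $O(\gamma)$ do not depend on $\gamma$, $N_0$ or $s$. We show that after each step $s\ge2$ there is an interval $\mathcal I=[-b,b]$, with $b\ge x_s$, such that:

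1. $\mathcal I\subset M\subset(1+\sqrt\gamma)\mathcal I$.
2. Every other cluster is shared with the original run.
3. Every other cluster $B$, at distance $z$ from $\mathcal I$, is coupled to $M$ with $d_{MB}\le z+O(\gamma)(b+z)$.

Assume these properties after step $s$, with $b\le L/10$. Write $n=n_M$, so $2b-1\le n\le3b$.

By (i) and Lemma 1(d), $M$ absorbs every cluster meeting $\mathcal I'=[-b',b']$, where

$$b'=b+\kappa n-C\gamma b$$

for a suitable constant $C$. For small $\gamma$, $b'\ge g_3b$.

By Lemma 1(c), the clusters that resonate directly with $M$ lie within $\kappa n+O(\gamma)b$ of it. Resonances among the other clusters also occur in the original run, so by (i) they extend this distance by only $O(\gamma)b$. The new cluster thus extends at most $\sqrt\gamma\,b+O(\gamma)b\le\sqrt\gamma\,b'$ beyond $\mathcal I'$. This proves property 1.

A new cluster of the original run that meets the old $M$ lies inside $\mathcal I'$, so all its sites have been absorbed. Property 2 follows from (∗).

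By (ii), there is a shared cluster $c$, live at step $s$, that meets $[b'/(1+\gamma),b']$. It has just been absorbed. By Lemma 1(b), it was coupled to every constituent of every cluster $B$ further to the right. Lemma 1(a) and (i) now give property 3 on the right. The left side is the same.

It remains to start the induction. After step 1, take $b=N_0$. Then $N_0/q\le n\le3N_0$ and $d_{MB}\le{\rm dist}(B,\mathcal I)+q$. All unshared sites lie within $O(\gamma)N_0$ of $\mathcal I$, and every unshared cluster other than $M$ is part of an original cluster.

Choose $\gamma$ much smaller than $\kappa/q$. At step 2, $M$ then absorbs all unshared clusters and everything that resonates with them. The preceding argument gives properties 1–3 with $b'\ge N_0=x_2$.

Since $x_T\ge L$, we reach $b>L/10$ by step $T$. ∎

### E. Construction of a clock

Let $J$ be the integer with $2J<1/\kappa\le2J+2$, so $J\ge2$. Fix $\beta>0$ and put

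$$\mu=T^\beta,\qquad P=\mu T,\qquad N=30JP.$$

A *window* is a central interval of length $N$ together with a buffer of length between $10N$ and $20N$ on each side. Its two ends are called *walls*.

**Lemma 5.** *Let $T$ be large, and fix the energies outside a window arbitrarily. With probability at least $e^{-CN^2}$, the energies in the window have these properties.*

*(i) Every link touching the window has length at most $D$ or lies in the central interval.*

*(ii) In the run on the window alone, one cluster is live at each of the steps $1,\dots,T$. During these steps it stays in the central interval and has at most $2P$ sites.*

*(iii) No other cluster of that run changes during steps $2,\dots,T$. Each such cluster is either a pair in the central interval or has diameter at most $4D$.*

*Proof.* **Geometry.** Choose coordinates in which the central interval begins at $-2P$. The *core* $G$ consists of anchors spanning $[0,\mu]$ with spacing $\mu^{1/3}+O(q)$, together with one anchor near each of $4P,8P,\dots,4(J-1)P$. It has of order $\mu^{2/3}$ sites.

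Write $\rho(x)={\rm dist}(x,G)$. For $2\mu^{1/3}\le r\le P$,

$$\#\{x:\rho(x)\le r\}=\mu+2Jr+O(\mu^{1/3}).\tag{S3}$$

Choose a finite union of closed arcs of free phases with measure greater than $0.8$. By uniform equidistribution, the corresponding sites have density at least $3/4$ in every long interval. Since $1/\kappa-2J\le2<\frac34\cdot2J$, we can select among them a set of *tips*, with $\mu^{3/4}\le\rho\le P$, such that

$$\#\{\text{tips with }\rho\le r\}=(1/\kappa-2J)\,r+O(\mu^{3/4}),\qquad r\le P.\tag{S4}$$

Let $F$ be a Fibonacci number in $[10JP,20JP]$, and give each tip $x$ the partner $x+F$. For large $T$, the partner is free and $|u_{x+F}-u_x|\le\eta/10$. It lies in the central interval, at distance greater than $2P$ from $G$.

**Probability.** We require $\varepsilon_i\in[u_i,u_i+\eta]$ throughout the window. The core, and each pair of a tip and its partner, must have energies within $\zeta=Ve^{-N/\xi}$ of one another. All other links longer than $D$ are forbidden. If $D=0$, we also require $|\varepsilon|\ge3V$ on the pairs.

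Choose the core energies first, then those of the pairs, and then the rest. For one site, links longer than $D$ to previously fixed sites exclude a set of measure at most

$$4V\sum_{d>D}e^{-d/\xi}\le\eta/100.$$

The three kinds of choice have the following costs.

- For core sites, the excluded measure is only $O(e^{-10N/\xi})$. They can all be placed in a fixed subinterval of $I_*$ of length $\zeta$, at cost $e^{-O(N)}$ each.
- For a pair, the allowed strip has area at least $1.7\eta\zeta$. The exclusions remove at most $0.28\eta\zeta$, so the cost is $e^{-O(N)}$.
- Each remaining site costs a constant factor.

The total probability is at least $e^{-CN^2}$, and (i) holds.

**Dynamics.** The sites of $G$ and of the pairs are free. After step 1, the clusters are therefore $G$, the pairs, and the clusters formed by the remaining sites. The last are single sites if $D=0$, and are covered by Lemma 2 otherwise. In both cases they do not resonate with each other at step 2.

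A pair does not resonate at step 2 with any cluster other than $G$ either. By Lemma 1(c), this would require $e^2<16/3$ if $D=0$, or $e^2<80\sqrt{V/W_{qp}}$ if $D\ge1$.

The core is heavy. By Lemma 1(c,d), at step 2 it fills $[0,\mu]$ and absorbs only sites with $\rho=O(\mu^{2/3})$. The resulting cluster $M$ has $n_2=\mu+O(\mu^{2/3})$ sites and contains no tip.

All couplings not involving $M$ are now zero. For every other cluster $B$, Lemma 1(a) gives

$$d_{MB}={\rm dist}(G,B)+O(\mu^{2/3}).$$

This value does not change while $M$ remains live, because the clusters that $M$ absorbs have no coupling to $B$.

By Lemma 1(c,d), after step $s+1$ the cluster $M$ consists of the clusters within distance $\kappa n_s+O(\mu^{2/3})$ of $G$. Each absorbed tip brings its partner. As long as $\kappa n_s\le P/2$, Eqs. (S3) and (S4) give

$$n_{s+1}=\mu+2J\kappa n_s+(1/\kappa-2J)\kappa n_s+O(\mu^{3/4})=n_s+\mu+O(\mu^{3/4}).$$

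Thus $M$ grows at every step, and $n_s\le2s\mu$. The condition $\kappa n_s\le P/2$ holds for all $s\le T$. ∎

### F. Inserting the clocks and proof of Theorem 2

Put $Y_\tau=g_2^\tau$. Call a site $b$ *$\tau$-quiet* if no cluster meeting $[b-Y_\tau,b+Y_\tau]$ is live at any step $s\ge\tau$. Let $p_\tau(\phi)$ be the probability that the origin is $\tau$-quiet in the chain $[-2Y_\tau,2Y_\tau]$.

**Quiet sites exist.** We claim that, for arbitrarily large $\tau$, some $\phi$ has $p_\tau(\phi)>1/2$.

Suppose instead that $p_\tau(\phi)\le1/2$ for all $\phi$ and all large $\tau$. For a large integer $x$, take $\tau=\lceil\ln x/\ln g_3\rceil+2$. Then $Y_\tau$ is of order $x^\nu$, where $\nu=\ln g_2/\ln g_3<1$.

The interval $[x,(1+\gamma/2)x]$ contains of order $x^{1-\nu}$ disjoint chains of radius $2Y_\tau$. Their runs are independent. With overwhelming probability in $x$, one of their centers is not $\tau$-quiet.

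By Lemma 3, the same is true in the full chain. By Lemma 1(b), the interval then contains a cluster live at step $s$ for every $s\le\tau$. The negative side is identical.

Sum the failure probabilities over $x\ge N_0/2$, for a large fixed $N_0$. Conditions (i) and (ii) of Lemma 4 then hold with probability at least $1/2$, uniformly in $L$. Lemma 4 gives $Q(L/5)\ge c/L$, which contradicts (H). This proves the claim.

**Good walls are abundant.** Fix a large $\tau$ given by the claim, and set

$$Y=Y_\tau,\qquad X_0=\frac{Y}{100\,g_1^{\tau}}.$$

Since $g_2>g_1$, we can make $X_0$ as large as we wish. Call $b$ *good* if it is $\tau$-quiet and, for every $x\ge X_0$, all clusters meeting $[b-x,b+x]$ have diameter at most $\sqrt x$.

With overwhelming probability in $N$, any given interval of length $10N$ in the bulk of the chain contains a good site. To see this, note that $p_\tau$ is continuous and so exceeds $1/2$ on an arc. Sites with phases in this arc occur with bounded gaps. Choose of order $\sqrt N$ of them, more than $4\sqrt N$ apart.

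By Lemma 3, each chosen site is good in its own chain of radius $2\sqrt N$ with probability at least $1/4$. These events are independent, so with overwhelming probability one of them occurs. Lemma 3, applied at scales $X\ge\sqrt N$, transfers this event to the full chain.

**Placing the windows.** Put $N_0=400N/\gamma$. Center intervals of length $N$ at the points $\pm\frac12N_0(1+\gamma/4)^k$, $k\ge0$, up to distance $L/3$ from the origin. There are $O(T)$ of them.

Let $R$ denote the run on the original sample. With probability at least $1/2$, it satisfies Lemma 4(i) and has a good site between $10N$ and $20N$ from each end of each interval. There are $e^{O(T\ln T)}$ possible choices of these sites. Some fixed choice is therefore good with probability at least $e^{-O(T\ln T)}$.

Use this choice as the walls. The resulting windows are more than $N$ apart. Resample them one after another, imposing the event of Lemma 5 on each.

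**Lemma 6.** *Through step $T$, every cluster of the new run is shared with $R$, is shared with the run on a single window, or lies within distance $Y$ of a wall.*

*Proof.* Call a cluster *regular* if it avoids the windows and is shared with $R$, or if it lies in a window and is shared with that window's run. The corresponding run is its *reference*. A *bridge* is a resonance that involves an irregular cluster or joins regular clusters with different references.

As in (∗), a regular cluster stays regular unless the new cluster containing it in its reference run contains one of the following:

- an end of a bridge;
- an irregular site;
- a window site, when the reference is $R$.

Put a wall at the origin, with its window on the left. We show by induction that each irregular cluster lies in the zone $U_s$ of one wall, where

$$U_s=[-X_s/2,X_s],\quad X_s=X_0g_1^s\quad(s\le\tau),\qquad U_s=[-Y/4,Y/4]\quad(s>\tau).$$

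The wall is good, so clusters of $R$ at distance $x$ from it have diameter $O(\sqrt{x+X_0})$. The same bound holds for all links of the new run outside the central intervals. Lemma 1(c) then has three consequences.

- No bridge connects different zones or different windows.
- No bridge involves a clock or a pair in a central interval, since these are at least $10N$ from the walls.
- If the irregular sites at a wall lie within a surrounding interval of width $w$, a bridge from there to a regular cluster has length at most $\kappa w+O(\sqrt{w+X_0})$. A bridge between two regular clusters lies within $O(\sqrt{X_0})$ of the wall.

*Steps 1 and 2.* Bridges at step 1 have length at most $D$. After these two steps, all irregular sites are therefore within $O(\sqrt{X_0})$ of a wall.

*Step $s+1$, for $2\le s<\tau$.* On the right, irregular sites reach at most

$$X_s+1.5\kappa X_s+O(\sqrt{X_s})\le X_{s+1}.$$

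On the left, regular clusters in the buffer do not change in their reference run and were not live at step 2. They can become irregular only through a bridge. By Lemma 1(a), the other end of that bridge is a site that was live at step 2, and such a site lies to the right of $-O(\sqrt{X_0})$.

New irregular sites therefore lie to the right of $-1.5\kappa X_s-O(\sqrt{X_s})$. This is inside $U_{s+1}$.

*Step $s+1$, for $s\ge\tau$.* The wall is $\tau$-quiet. Hence regular clusters meeting $[-Y,Y]$ were not live at step $\tau$ and no longer change in their reference runs. They can become irregular only through a bridge, whose length is at most $0.09Y$.

By Lemma 1(a), the other end of this bridge is a site that was live at step $\tau$. That site was irregular at step $\tau$, so it lies in $U_\tau\subset[-Y/100,Y/100]$. All new irregular sites thus lie within $0.1Y+O(\sqrt Y)<Y/4$ of the wall. ∎

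**Completion of the proof.** By Lemma 6, all clocks remain live through step $T$. Every interval $\pm[x,(1+\gamma)x]$ with $N_0/2\le x\le L/4$ contains a clock, so Lemma 4(ii) holds. Clusters not shared with $R$ have diameter at most $N\le\gamma N_0$, so Lemma 4(i) also holds. We now resample the seed as in that lemma.

Given $\phi$, every resampling acted on a fixed set of sites with fresh independent variables. The final sample therefore has the original distribution. It has a cluster containing $[-L/10,L/10]$ with probability at least

$$\exp\{-O(T\ln T)-O(TN^2)-O(N_0)\}=\exp\{-O(T^{3+2\beta})\}.$$

This bound is uniform in $\phi$. Since $T=O(\ln L)$ and $\beta>0$ is arbitrary, alternative (b) follows. ∎

*The alternating two-band model.* Let $u_i$ alternate between $0$ and $W_r+\Delta$, with $W_r\ge100V$. Then $D=0$, and Lemma 2 is not needed. Replace $\phi$ by the parity of the origin, chosen uniformly, and $W_{qp}$ in $C_0$ by $W_r+\Delta$. Take the anchors to be one sublattice and $F$ to be even. Uniformity in the phase is now automatic, and the rest of Secs. C–F is unchanged.
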